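\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Kozlovski's theorem on periodic attractors
of perturbed one dimensional maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mytheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Or}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\maketitle

\begin{abstract}
  Kozlovski proved that for all maps close to a smooth interval or
  circle map with non-flat critical points, the periodic orbits outside
  a bounded number of packs are uniformly repelling. We give a short
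  self-contained proof. It rests on one cross-ratio estimate, obtained
  from Jensen's inequality, whose error is controlled by the angles at
  which an interval is seen from the complex critical points.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $f$ be a smooth self-map of $\Nc$, a compact interval or the circle
$\T=\R/\Z$. Our terminology is that of \cite{dMvS}. A critical point
$\xi$ of $f$ is \emph{non-flat} if $D^jf(\xi)\neq0$ for some $j\ge2$,
and the least such $j$ is its \emph{order}.

For maps with negative Schwarzian derivative, Singer \cite{Singer}
showed that every attracting periodic orbit attracts a critical point or
a boundary point. Martens, de Melo and van Strien \cite{MMS} assumed
only that the critical points are non-flat, and proved that all periodic
orbits of large period are uniformly repelling. The meaning of ``large''
cannot be kept fixed under perturbations. As explained in \cite{Koz}, a
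parabolic point can give birth to infinitely many attractors, and a
degenerate critical point can disappear and leave behind an attractor of
high period. Kozlovski \cite{Koz} found a statement which does survive.
It needs two definitions.

A closed interval, possibly a single point, is \emph{periodic} for a map
$g$ if some iterate of $g$ maps it bijectively onto itself. Two periodic
orbits belong to the same \emph{pack} if some periodic interval meets
both of them.

\begin{mytheorem}\label{thr:main}
  Let $\ell\ge2$ and let $f:\Nc\to\Nc$ be a $C^{\ell+2}$ map whose
  critical points are non-flat and of order at most $\ell$. There are a
  $C^{\ell+2}$ neighbourhood $\Fc$ of $f$ and constants $M,\rho>0$ with
  the following property. Every $g\in\Fc$ has at most $M$ exceptional
  packs, and each periodic point $p$ of $g$ outside these packs
  satisfies
  $$
  |Dg^q(p)|>1+\rho,
  $$
  where $q$ is the period of $p$.
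\end{mytheorem}

A $C^\infty$ map with non-flat critical points has finitely many of
them, so it satisfies the hypothesis for some $\ell$. Thus
Theorem~\ref{thr:main} contains the main result of \cite{Koz}
(Theorem~2 there), which concerns $C^\infty$ maps. It also makes explicit
the version in finite smoothness mentioned in that paper.

The purpose of this paper is to give a simpler proof. We derive
Theorem~\ref{thr:main} from a statement which involves no reference map.

\begin{mytheorem}\label{thr:uniform}
  For all $m\ge0$ and $K\ge0$ there are $M,\rho>0$ such that the
  conclusion of Theorem~\ref{thr:main} holds for every $C^3$ map
  $g:\T\to\T$ satisfying
  \begin{equation}\label{eq:class}
    |Dg(x)|=e^{\phi(x)}\prod_{j=1}^m|\sin\pi(x-z_j)|,
    \qquad z_j\in\C,\quad \phi\in C^2(\T),\quad |D^2\phi|\le K.
  \end{equation}
\end{mytheorem}

For example, if $Dg$ is a non-zero trigonometric polynomial, then $\phi$
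is constant, so $M$ and $\rho$ depend only on the degree of $Dg$.

\section{Outline of the proof and discussion}
\label{sec:outline}

When a degenerate critical point is perturbed, the Schwarzian derivative
can become large and positive, and the usual cross-ratio estimates lose
their uniformity. Kozlovski traced this to the non-real critical points
of a polynomial model, and surrounded the bad region by ``critical
intervals''. We keep these complex points, which are the $z_j$ in
\eqref{eq:class}, but use a measure $\mu$ in place of the intervals. The
measure of an interval is its length plus the sum of the angles at which
it is seen from the complex critical points. The total mass of the circle
is at most $1+\pi m$, wherever these points are.

Lemma~\ref{lm:two} says that $g$ expands a cross-ratio on an interval $I$
up to an error of order $\mu(I)^2$. It also gives a definite gain when
the length of $I$ is comparable to its distance from a critical point.
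No smallness of $I$ or $\mu(I)$ is needed, and this is what shortens the
rest of the proof. We pull back a neighbourhood of a periodic point
diffeomorphically, and a telescoping sum shows how large this
neighbourhood can be (Proposition~\ref{pr:pullback}). At that scale there
is a definite gain, which bounds the multiplier from below. The argument
can fail in two ways, and in each of them the pack either attracts a
critical point or takes up a definite amount of the measure $\mu$.

Several ideas are borrowed. Starting where the orbit is most crowded, and
the resulting bound on intersection multiplicity, come from \cite{MMS};
see also \cite[Chapter IV]{dMvS}. Lemma~\ref{lm:trap} is a form of
Singer's argument. Counting exceptional packs by the room they occupy is
the strategy of \cite[Section 5]{Koz}, and Lemma~\ref{lm:slow} is a
variant of the separation argument used there. Lemma~\ref{lm:two} is in
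the spirit of the cross-ratio inequality of \'Swi\c atek \cite{Sw}, and it
quantifies the classical fact that maps with log-concave derivative expand
cross-ratios.

On the other hand, we do not need the following parts of the proof in
\cite{Koz}: Sergeraert's normal form theorem, the comparison lemmas for
the Schwarzian derivative, the pullback theorems for chains passing
through critical points, the three types of cutting times, and the
Minimum and Expansion Principles. No result from one dimensional dynamics
is used without proof.

Let us record the elementary properties of packs. Images of a periodic
interval are periodic, and so is the subinterval between two of its
periodic points. If $g$ is a circle homeomorphism, any two periodic points
bound a periodic interval, so there is at most one pack. For any other
$g$, two intersecting periodic intervals are mapped increasingly onto
themselves by a common iterate. They cannot cover the circle, and their
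union is periodic. Hence belonging to the same pack is an equivalence
relation. Moreover, $g^q$ is a bijection of the union of all periodic
intervals through a point of period $q$, so the closure of this union is
the largest such interval. Our packs are therefore those of \cite{Koz},
where they are defined through maximal periodic intervals.

The link between the two theorems is the following lemma. Its elementary
proof is in the Appendix.

\begin{lemma}\label{lm:factor}
  Let $f$ be a circle map as in Theorem~\ref{thr:main}. There are $m$ and
  $K$ such that all maps in some $C^{\ell+2}$ neighbourhood of $f$ satisfy
  \eqref{eq:class}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
  For the circle, combine Lemma~\ref{lm:factor} with
  Theorem~\ref{thr:uniform}. If $\Nc$ is an interval, regard it as an arc
  of $\T$. Extend $f$ to a $C^{\ell+2}$ circle map which has critical
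  points outside $\Nc$, all of order two. For $g$ close to $f$, extend
  $g-f$ by its Taylor polynomials at the ends of $\Nc$, multiplied by a
  fixed cut-off function. The resulting extension of $g$ is close to that
  of $f$, so it is not injective on $\T\setminus\Nc$. Hence any periodic
  interval of the extension with both endpoints in $\Nc$ lies in $\Nc$.
  Distinct packs of $g$ thus remain distinct for the extension, and the
  circle case applies.
\end{proof}

\section{Cross-ratio estimates in terms of complex critical points}
\label{sec:cross-ratio}

In Sections~\ref{sec:cross-ratio}--\ref{sec:proof} the map $g$ satisfies
\eqref{eq:class}, and $c,C$ denote positive constants which depend only on
$m$ and $K$. We work on the real line: $g$ also stands for a lift, a
periodic orbit is identified with its preimage in $\R$, and identities
between points or intervals are understood up to integer translation.

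Let $Z$ be the family of points $z_j+k$, $k\in\Z$, listed with
multiplicity. Its real members are the critical points of $g$, and there
are at most $m$ of them on $\T$. Put
$$
d(x)=\min\{1,\dist(x,Z)\},\qquad
w(x)=1+\sum_{z\in Z\setminus\R}\frac{|\im z|}{|x-z|^2},\qquad
\mu(I)=\int_Iw.
$$
If an interval $I$ contains no critical point and is seen from $z$ at the
angle $\theta_z(I)$, then $\mu(I)=|I|+\sum_{z\in Z}\theta_z(I)$. The
function $w$ is $1$-periodic and $\mu(\T)\le1+\pi m$.

For non-critical $x$ let $W(x)=[x-d(x)/2,\,x+d(x)/2]$. On this interval
the distance to any $z\in Z$ differs from $|x-z|$ by a factor of at most
two. Also, differentiating \eqref{eq:class} and using $|D\phi|\le K$ gives
$|D^2g/Dg|\le C/d$. Therefore
\begin{equation}\label{eq:local}
  w(x)/4\le w(y)\le4w(x)
  \quad\text{and}\quad
  |Dg(y)|\ge c|Dg(x)|
  \qquad\text{for } y\in W(x).
\end{equation}

We use two limiting cases of the usual cross-ratio distortion. Suppose
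that $I=[a,b]$ contains no critical point, and that $x\in(a,b)$ divides it
into intervals $L$ and $R$. Set
$$
B_2(g,I)=\frac{|g(I)|^2}{|I|^2\,|Dg(a)Dg(b)|},\qquad
B_3(g,I,x)=|Dg(x)|\,\frac{|g(L)|^{-1}+|g(R)|^{-1}}{|L|^{-1}+|R|^{-1}}.
$$
Both quantities are multiplicative under composition.

\begin{lemma}\label{lm:two}
  If $I=[a,b]$ contains no critical point and $x\in I$, then
  $$
  \log B_2(g,I)\ge c\left(\frac{|I|}{|I|+d(x)}\right)^2-C\mu(I)^2.
  $$
\end{lemma}

\begin{proof}
  For a function $\psi$ on $I$ write
  $\Delta(\psi)=\frac2{|I|}\int_I\psi-\psi(a)-\psi(b)$. Since $|g(I)|/|I|$
  is the mean of $|Dg|$ over $I$, Jensen's inequality and Euler's product
  for the sine give
  \begin{equation}\label{eq:jensen}
    \log B_2(g,I)\ge\Delta(\log|Dg|)=\Delta(\phi)+\sum_{z\in Z}\Delta_z,
    \qquad \Delta_z=\Delta(\log|\cdot-z|).
  \end{equation}
  Here $|\Delta(\phi)|\le K|I|^2$. To compute $\Delta_z$, write
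  $(b-z)/(a-z)=e^{2\omega}$, where $\omega=\alpha+i\beta$ and
  $2|\beta|=\theta_z(I)<\pi$. Integrating the logarithm, we find
  $\Delta_z=2\re(\omega\coth\omega)-2$, and
  $$
  \re(\omega\coth\omega)=t\,\alpha\coth\alpha+(1-t)\,\beta\cot\beta,
  \qquad t=\frac{\sinh^2\alpha}{\sinh^2\alpha+\sin^2\beta}.
  $$
  We have $\alpha\coth\alpha\ge1+\frac14\min\{1,\alpha^2\}$ and
  $\beta\cot\beta\ge\cos\beta\ge1-\beta^2/2$. If $|\alpha|\ge|\beta|$, then
  $t\ge1/2$ and $\Delta_z\ge\frac14\min\{1,\alpha^2\}-\beta^2$. Otherwise
  $\Delta_z\ge-\beta^2$ and $|\omega|^2\le2\beta^2$. In both cases
  $$
  \Delta_z\ge\tfrac14\min\{1,|\omega|^2\}-\theta_z(I)^2.
  $$
  Insert this in \eqref{eq:jensen}. The errors add up to at most
  $C\mu(I)^2$.

  If $d(x)=1$, the positive term in the lemma is at most $c\mu(I)^2$ and
  can be absorbed in the error. Otherwise it is supplied by the point $z$
  nearest to $x$. For this point
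  $$
  |e^{2\omega}-1|=\frac{|I|}{|a-z|}\ge\frac{|I|}{|I|+d(x)},
  $$
  while $|e^{2\omega}-1|\le7|\omega|$ if $|\omega|\le1$.
\end{proof}

\begin{lemma}\label{lm:three}
  There are $c_0,C_0>0$, depending only on $m$ and $K$, such that if $x$
  divides a closed interval $T\subset W(x)$ into intervals $L$ and $R$,
  then
  $$
  \log B_3(g,T,x)\ge c_0\frac{|L||R|}{d(x)^2}-C_0\,\mu(T)^2.
  $$
\end{lemma}

\begin{proof}
  Integrating the mixed derivative of
  $\log\bigl|\frac{g(b)-g(a)}{b-a}\bigr|$ over $L\times R$ gives the
  well-known identity
  $$
  \log B_3(g,T,x)=\int_L\int_R\frac{1-B_2(g,[a,b])^{-1}}{(b-a)^2}\,db\,da.
  $$
  Each interval $I=[a,b]$ here contains $x$ and has length at most
  $d(x)\le1$. So $\mu(I)\le\mu(\T)$, and $\mu(I)\le16\mu(T)|I|/|T|$ by
  \eqref{eq:local}. Both terms in Lemma~\ref{lm:two} are thus bounded, and
  exponentiating shows that the integrand is at least
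  $c/d(x)^2-C\mu(T)^2/|T|^2$.
\end{proof}

\section{Pullback estimates along a periodic orbit}
\label{sec:pullback}

For a periodic orbit $\Or$, let $n$ be \emph{twice} its period. For
$x\in\Or$, let $F_x$ be the lift of $g^n$ which fixes $x$. The number
$\lambda=DF_x(x)$ is the square of the multiplier of $\Or$.

\begin{lemma}\label{lm:mult}
  Let $x_1,\dots,x_n$ run twice through $\Or$ modulo $\Z$. If each interval
  $I_k\ni x_k$ contains at most $N$ points of $\Or$, then $I_1,\dots,I_n$
  cover every point of $\T$ at most $4N$ times.
\end{lemma}

\begin{proof}
  If $y\in I_k+j$ with $j\in\Z$, then $x_k+j$ is among the $N$ points of
  $\Or$ nearest to $y$ on the left, or among the $N$ nearest on the right.
  Each of these points comes from two pairs $(k,j)$.
\end{proof}

Suppose that $\Or$ contains no critical point. Let $[p,p+s]$ be a shortest
interval in $\R$ containing three points of $\Or$; in particular
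$p,p+s\in\Or$. Follow the orbit backwards: take $x_0=x_n=p$ and
$x_k\in\Or$ with $g(x_k)=x_{k-1}$. Let $h_k$ be the local inverse of $g^k$
with $h_k(p)=x_k$, and put
$$
u_k=|Dh_k(p)|,\qquad \sigma=\min_{1\le k\le n}\frac{d(x_k)}{u_k}.
$$
Note that $u_n=1/\lambda$. In the linear approximation, $\sigma$ is the
radius at which the pullbacks of an interval centred at $p$ first come near
$Z$. The next proposition justifies this approximation.

\begin{proposition}\label{pr:pullback}
  There are $\eta\in(0,1/8]$ and $A\ge1$, depending only on $m$ and $K$,
  such that the following holds for $r=\min\{4s,\eta\sigma\}$. For
  $1\le k\le n$ the branch $h_k$ extends to a diffeomorphism of $[p-r,p+r]$
  onto an interval $T_k\subset W(x_k)$, and
  \begin{equation}\label{eq:linear}
    A^{-1}u_k|y-p|\le|h_k(y)-x_k|\le Au_k|y-p|
    \qquad\text{for } |y-p|\le r.
  \end{equation}
  Moreover, $\sum_{k=1}^n\mu(T_k)\le A$.
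\end{proposition}

\begin{proof}
  Let $r_k\le8s$ be maximal such that the branch $h_k$ extends
  diffeomorphically to $(p-r_k,p+r_k)$, and let $I_k$ be the closure of the
  image. Then $8s=r_0\ge r_1\ge\dots\ge r_n>0$. By the choice of $s$, the
  interval $[p-8s,p+8s]$ contains at most $33$ points of $\Or$. The same is
  true of $I_k$, which $g^k$ maps injectively into it. So $I_1,\dots,I_n$
  are bounded, and by Lemma~\ref{lm:mult} they cover each point of $\T$ at
  most $132$ times. In particular $\sum_k\mu(I_k)\le C$.

  Let $0<|y-p|<r_k$. Applying Lemma~\ref{lm:two} to the intervals
  $h_j([p,y])\subset I_j$, $1\le j\le k$, and multiplying, we get
  $$
  B_2\bigl(g^k,h_k([p,y])\bigr)
  =\frac{u_k|Dh_k(y)|\,(y-p)^2}{(h_k(y)-x_k)^2}\ge\frac1{C_1}
  $$
  with a constant $C_1\ge1$. Divide by $(y-p)^2$ and integrate from $y$,
  away from $p$, to $p\pm r_k$. This gives
  \begin{equation}\label{eq:koebe}
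    \frac1{|y-p|}-\frac1{r_k}\le\frac{C_1u_k}{|h_k(y)-x_k|},
  \end{equation}
  which is also true for $k=0$.

  Suppose that $r_k<r_{k-1}$. Then an endpoint $\xi$ of $I_k$ is critical,
  so this happens for at most $132m$ values of $k$. The map $g$ sends
  $[x_k,\xi]$ monotonically onto $h_{k-1}([p,y])$, where $y$ is one of the
  points $p\pm r_k$. Since $[x_k,\xi]$ contains a half of $W(x_k)$,
  \eqref{eq:local} gives
  $$
  |h_{k-1}(y)-x_{k-1}|\ge c|Dg(x_k)|\,d(x_k)\ge c\,u_{k-1}\sigma.
  $$
  By \eqref{eq:koebe} for the index $k-1$ we obtain
  $1/r_k-1/r_{k-1}\le C/\sigma$. Summing over these $k$,
  $$
  \frac1{r_n}\le\frac1{8s}+\frac{C_2}\sigma .
  $$

  Take $\eta=1/(8\max\{C_1,C_2\})$. Then $1/r_n\le3/(4r)$, so all $h_k$ are
  defined on $[p-r,p+r]$ and $T_k\subset I_k$. For $0<|y-p|\le r$ the left
  side of \eqref{eq:koebe} is at least $1/(4|y-p|)$, and hence
  $$
  |h_k(y)-x_k|\le4C_1u_k|y-p|\le4C_1\eta\,d(x_k)\le d(x_k)/2.
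  $$
  Only the lower bound in \eqref{eq:linear} remains. For $0<t\le r$ we may
  now apply Lemma~\ref{lm:three} to the intervals $h_j([p-t,p+t])$,
  $1\le j\le k$. Multiplying, we get
  $$
  \frac2{u_kt}\left(\frac1{|h_k(p-t)-x_k|}+\frac1{|h_k(p+t)-x_k|}\right)^{-1}
  \ge c,
  $$
  so $|h_k(p\pm t)-x_k|\ge cu_kt/2$.
\end{proof}

\section{Proof of Theorem \ref{thr:uniform}}
\label{sec:proof}

A circle homeomorphism has at most one pack, so we assume that $g$ is not a
homeomorphism. Below, ``increasing'' means strictly increasing. A closed
interval $J$ containing a periodic point $x$ is \emph{trapping} for $x$ if
$F_x$ is increasing on $J$ and $F_x(J)\subset J$.

\begin{lemma}\label{lm:comb}
  Trapping intervals have length less than one. No periodic interval
  contains three points of one periodic orbit.
\end{lemma}

\begin{proof}
  If a trapping interval $J$ has $|J|\ge1$, then $F_x$ is increasing on
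  $\R$. As $g$ is not a homeomorphism, the degree of $F_x$ is at least two.
  Then $|F_x(J)|\ge2\lfloor|J|\rfloor>|J|$, which is impossible.

  If a periodic interval contains three points of $\Or$, there is a
  periodic interval $J$ with both endpoints and an interior point in $\Or$.
  Some iterate $G$ of $g$ fixes all points of $\Or$ and maps every $g^k(J)$
  bijectively onto itself. Each point of $\Or$ is interior to one of the
  intervals $g^k(J)$, whose endpoints are in $\Or$. So $G$ maps every arc
  between consecutive points of $\Or$ bijectively onto itself. Then $G$, and
  hence $g$, is a homeomorphism.
\end{proof}

The next two lemmas describe the exceptional packs.

\begin{lemma}\label{lm:trap}
  Let $\delta>0$. The number of packs containing a point $x$ with a trapping
  interval of length at least $\delta d(x)$ is bounded in terms of $m$, $K$
  and $\delta$.
\end{lemma}

\begin{proof}
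  Write $F=F_x$. The closure $P=[a,b]$ of the union of all trapping
  intervals for $x$ is again trapping. Under iteration of $F$, each point of
  $P$ converges to a fixed point, and this fixed point belongs to the pack
  of $x$. So if $P$ contains a critical point of $F$, then a critical point
  of $g$ is attracted to an orbit in this pack. There are at most $m$ such
  packs.

  Otherwise $|P|\ge\delta d(x)>0$ and $DF>0$ on a neighbourhood of $P$. By
  maximality, $F(y)>y$ just to the right of $b$ and $F(y)<y$ just to the
  left of $a$. Hence $F$ fixes $a$ and $b$, the interval $P$ is periodic,
  and $DF(a),DF(b)\ge1$. By Lemma~\ref{lm:two},
  $$
  0\ge\log B_2(F,P)\ge c\left(\frac\delta{1+\delta}\right)^2
  -C\left(\sum_{k=0}^{n-1}\mu(g^k(P))\right)^2.
  $$
  By Lemmas~\ref{lm:comb} and~\ref{lm:mult}, these $n$ periodic intervals
  cover each point of $\T$ at most eight times. Their union therefore has
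  measure at least $c\delta/(1+\delta)$. The unions belonging to different
  packs are disjoint, and $\mu(\T)\le1+\pi m$.
\end{proof}

\begin{lemma}\label{lm:slow}
  Let $\Lambda\ge1$ and $\gamma>0$. Consider the periodic points $x$ for
  which there is $t$ with $\gamma/w(x)\le t\le d(x)/2$ such that $F_x$ is
  increasing on $[x-t,x+t]$ and $|F_x(y)-x|\le\Lambda|y-x|$ there. The
  number of packs containing such a point is bounded in terms of $m$,
  $\Lambda$ and $\gamma$.
\end{lemma}

\begin{proof}
  Let $x,x'$ be two such points, with radii $t,t'$. Put
  $\epsilon=1/(4\Lambda^3)$ and suppose that
  $|x-x'|\le\epsilon\min\{t,t'\}$. Write $G=F_{x'}$. The points $x$, $G(x)$,
  $G^2(x)$ belong to the orbit of $x$. They lie within $\Lambda^2|x-x'|$ of
  $x'$, and hence within $t/(2\Lambda)$ of $x$. So $F_x$ moves each of them
  by at most $t<1$. Since it moves them by integers, it fixes them, and they
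  span a periodic interval. If $G(x)\neq x$, the three points are distinct,
  because $G$ is increasing. This contradicts Lemma~\ref{lm:comb}. Thus
  $G(x)=x$, the interval $[x,x']$ is periodic, and $x$ and $x'$ belong to
  the same pack.

  Consequently, if $x$ and $x'$ belong to different packs, then
  $|x-x'|>\epsilon\min\{t,t'\}$, and \eqref{eq:local} gives
  $\mu([x,x'])\ge\epsilon\gamma/4$. At most $1+4\mu(\T)/(\epsilon\gamma)$
  points of the circle can be separated in this way.
\end{proof}

We can now prove the theorem. With the constants of Lemma~\ref{lm:three} and
Proposition~\ref{pr:pullback}, set
$$
\tau=\tfrac12\min\{c_0\eta^2/A^2,\ \log2\},\qquad \kappa=\frac\tau{AC_0}.
$$
Call a pack exceptional if it contains a periodic critical point, or is
counted in Lemma~\ref{lm:trap} with $\delta=\eta/A$, or is counted in
Lemma~\ref{lm:slow} with $\Lambda=2A^3$ and $\gamma=\kappa/(16A^3)$. The
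number of exceptional packs is bounded by some $M=M(m,K)$.

Let $\Or$ be a periodic orbit outside these packs. We will show that
$\lambda\ge e^\tau$, which gives the theorem with $\rho=\tau/2$. We may
assume that $\lambda\le2$. Apply Proposition~\ref{pr:pullback}, and put
$L_k=h_k([p-r,p])$ and $R_k=h_k([p,p+r])$. Note that
$r\le\eta d(p)/u_n\le2\eta<1$.

First we check that $\mu(T_k)<\kappa$ for all $k$. Let
$t=u_kr/(2A^2)\le d(x_k)/2$. By \eqref{eq:linear}, $h_k^{-1}$ maps
$[x_k-t,x_k+t]$ into the interval of radius $r/(2A)$ about $p$. This interval
lies in $T_n$, because $u_n\ge1/2$. Hence on $[x_k-t,x_k+t]$ the map
$F_{x_k}=h_k\circ h_n^{-1}\circ h_k^{-1}$ is increasing, and
\eqref{eq:linear} gives $|F_{x_k}(y)-x_k|\le2A^3|y-x_k|$. As the pack is not
exceptional, $tw(x_k)<\gamma$. By \eqref{eq:local} and \eqref{eq:linear},
$$
\mu(T_k)\le4w(x_k)\cdot2Au_kr=16A^3\,tw(x_k)<\kappa.
$$

It follows that $C_0\sum_k\mu(T_k)^2\le C_0A\kappa=\tau$. Applying
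Lemma~\ref{lm:three} to $T_1,\dots,T_n$ and multiplying, we obtain
\begin{equation}\label{eq:final}
  \lambda\ge\frac r2\left(\frac1{|L_n|}+\frac1{|R_n|}\right)
  \exp\left(c_0\sum_{k=1}^n\frac{|L_k||R_k|}{d(x_k)^2}-\tau\right).
\end{equation}
There are two cases.

Suppose that $r=4s$. The map $F_p$ sends $R_n$ increasingly onto $[p,p+r]$.
If $R_n$ contained $p+s$, then $F_p$ would fix this point, since $r<1$. The
interval $[p,p+s]$ would then be periodic and contain three points of $\Or$,
contrary to Lemma~\ref{lm:comb}. So $|R_n|<r/4$, and \eqref{eq:final} gives
$\lambda\ge2e^{-\tau}\ge e^\tau$.

Suppose that $r=\eta\sigma$, and choose $k$ with $\sigma=d(x_k)/u_k$. By
\eqref{eq:linear},
$$
|L_k|,\ |R_k|\ge\eta\,d(x_k)/A=\delta\,d(x_k).
$$
If $|R_n|>r$, then $g^k$ maps $R_k$ diffeomorphically onto
$[p,p+r]\subset R_n$, and $g^{n-k}$ maps $R_n$ diffeomorphically onto $R_k$.
Then $R_k$ is trapping for $x_k$ and the pack is exceptional. Hence
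$|R_n|\le r$, and in the same way $|L_n|\le r$. Now \eqref{eq:final} gives
$\lambda\ge\exp(c_0\eta^2/A^2-\tau)\ge e^\tau$. The theorem is proved.
\hfill$\Box$

\section{Appendix}
\label{sec:appendix}

Lemma~\ref{lm:factor} is a weak form of the Malgrange preparation theorem;
compare \cite{Nir} and, for finite smoothness, \cite{Las}. We prove it by
splitting off one complex root at a time, using the standard device of an
almost analytic extension.

\begin{lemma}\label{lm:divide}
  Let $V$ be a compact interval with $0$ in its interior, and let
  $v_\nu\to v$ in $C^k(V,\C)$. Suppose that $v$ has a zero of order exactly
  $e$ at $0$, where $1\le e\le k$. Then for large $\nu$ there are
  $z_\nu\in\C$ such that $z_\nu\to0$ and $v_\nu(x)/(x-z_\nu)\to v(x)/x$ in
  $C^{k-1}(V,\C)$.
\end{lemma}

\begin{proof}
  Extend $v$ to a complex neighbourhood of $0$ by
  $$
  \hat v(a+ib)=\sum_{j=0}^kD^jv(a)\frac{(ib)^j}{j!},
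  $$
  and define $\hat v_\nu$ in the same way. These functions are continuous,
  and $\hat v_\nu\to\hat v$ uniformly. By Taylor's formula,
  $\hat v(z)=\alpha z^e+o(|z|^e)$ with $\alpha\neq0$. So $\hat v$ has winding
  number $e$ on every small circle about $0$, and therefore $\hat v_\nu$ has
  a zero $z_\nu$ with $z_\nu\to0$.

  Let $Q_\nu$ be the Taylor polynomial of $v_\nu$ of degree $k$ at
  $a_\nu=\re z_\nu$, and let $Q$ be that of $v$ at $0$. Then
  $Q_\nu(z_\nu)=\hat v_\nu(z_\nu)=0$, so the quotients $Q_\nu(x)/(x-z_\nu)$
  are polynomials, and they converge to $Q(x)/x$.

  Let $\varepsilon(\cdot)$ be a common modulus of continuity of the functions
  $D^kv_\nu$ and $D^kv$. The remainder $E_\nu=v_\nu-Q_\nu$ satisfies
  $|D^jE_\nu(x)|\le\varepsilon(|x-a_\nu|)\,|x-a_\nu|^{k-j}$ for $j\le k$.
  Since $|x-z_\nu|\ge|x-a_\nu|$, the Leibniz rule gives, for $x\ne a_\nu$,
  $$
  \left|D^j\frac{E_\nu(x)}{x-z_\nu}\right|
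  \le C_k\,\varepsilon(|x-a_\nu|)\,|x-a_\nu|^{k-1-j},\qquad j\le k-1,
  $$
  where $C_k$ depends only on $k$. The same bound, with $0$ in place of
  $a_\nu$, holds for $(v-Q)/x$. So all these quotients extend to $C^{k-1}$
  functions, and for large $\nu$ they are uniformly $C^{k-1}$ small on a
  small neighbourhood of $0$. Outside this neighbourhood $E_\nu/(x-z_\nu)$
  converges to $(v-Q)/x$ in $C^{k-1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:factor}]
  The critical points of $f$ are isolated. List them as $\xi_1,\dots,\xi_m$,
  each repeated according to its multiplicity as a zero of $Df$. These
  multiplicities are at most $\ell-1$, and $Df\in C^{\ell+1}$.

  Let $g_\nu\to f$ in $C^{\ell+2}$. Near each critical point apply
  Lemma~\ref{lm:divide} to $Dg_\nu$ and then to the successive quotients, as
  many times as the multiplicity. The last quotients converge in $C^2$ to a
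  function which does not vanish at the critical point. Since
  $\sin(\pi\zeta)/\zeta$ is analytic and non-zero near $\zeta=0$, we obtain
  points $z_{\nu,j}\to\xi_j$ such that the functions
  $$
  \phi_\nu(x)=\log|Dg_\nu(x)|-\sum_{j=1}^m\log|\sin\pi(x-z_{\nu,j})|
  $$
  belong to $C^2(\T)$ for large $\nu$ and converge there to
  $\phi=\log|Df|-\sum_j\log|\sin\pi(\cdot-\xi_j)|$. Thus $g_\nu$ satisfies
  \eqref{eq:class} with $K=1+\max|D^2\phi|$ for all large $\nu$. Neither $m$
  nor $K$ depends on the sequence, so \eqref{eq:class} holds in a
  neighbourhood of $f$.
\end{proof}

\end{document}
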